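\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\col}{\mathrm{col}}

\begin{document}
\title{{\Large\bf Rudin's Problem for Circular Measures, with the Optimal Dependence on the Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14cm} {\bf Abstract.}
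Wang, Zhang and Zhu characterized the unitarily invariant spaces on the unit ball of $\C^d$ that have a uniformly bounded orthonormal basis of homogeneous polynomials. Their bound carries the factor $\exp(\frac12d\log d+O(d))$. We replace this factor by
$$
C\sqrt{d\log(2d)},
$$
where $C$ is an absolute constant. We also extend the characterization, with the same factor, to the Hardy space of any circularly invariant measure on any compact circled set. In this class the factor is optimal up to the value of $C$, already for smooth weights on the sphere. As an application, Rudin's problem has an affirmative answer on the unit ball of every finite-dimensional complex normed space.
\end{minipage}
\end{center}

\bigskip

\section{Introduction}

Write $\B_d$ for the Euclidean unit ball of $\C^d$ and $\sigma_d$ for the rotation invariant probability measure on its boundary. The Hardy space $H^2(\partial\B_d)$ is the orthogonal sum of the spaces $\PP_m^{(d)}$ of homogeneous holomorphic polynomials of degree $m$. The reproducing kernel of the $m$th summand is $D_{m,d}\langle z,w\rangle^m$, where
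\[
D_{m,d}=\dim\PP_m^{(d)}=\binom{m+d-1}{d-1}.
\]
Rudin \cite{Rudin} asked for orthonormal bases of these summands whose supremum norms are bounded independently of $m$.

Ryll and Wojtaszczyk \cite{RW} found one bounded unit vector in each degree. Bourgain \cite{Bourgain1,Bourgain2} found complete bases when $d=2$ and $d=3$. In higher dimensions, Shiffman \cite{Shiffman} obtained a positive proportion of a basis, and Marzo and Ortega-Cerd\`a \cite{MO} obtained any proportion less than one. The problem was recently solved for all $d$ by Gon\c{c}alves, Ferreira and Radziwi{\l}{\l} \cite{GFR} and, independently, by Wang, Zhang and Zhu \cite{WZZ}. Sun \cite{Sun} then treated powers of a line bundle with a smooth positively curved metric and a smooth volume form, with a constant depending on these data. For real spherical harmonics, see \cite{HWZZ,DaiRan}.

Our starting point is \cite[Theorem~1.1]{WZZ}. It states that the space with reproducing kernel $\sum_m a_m\langle z,w\rangle^m$, $a_m>0$, has a uniformly bounded orthonormal basis of homogeneous polynomials exactly when $\sup_m a_m/D_{m,d}<\infty$. The bound obtained there is
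\begin{equation}\label{eq:WZZ}
\exp\Big(\frac12d\log d+O(d)\Big)\Big(\sup_{m\ge0}\frac{a_m}{D_{m,d}}\Big)^{\frac12},
\end{equation}
and we know of no better one in the literature.

The question makes sense whenever different degrees are orthogonal. Let $X\subset\C^d$ be compact and circled, that is, invariant under $z\mapsto e^{i\theta}z$, and assume that $X$ contains a nonzero point. Put
\[
\|f\|_\infty=\max_X|f|,\qquad \PP_m(X)=\{p|_X:p\in\PP_m^{(d)}\},\qquad n_m=\dim\PP_m(X).
\]
By a \emph{circular measure on $X$} we mean a finite positive Borel measure $\mu$ on $X$, invariant under $z\mapsto e^{i\theta}z$, such that no nonzero element of any $\PP_m(X)$ vanishes $\mu$-almost everywhere. The last requirement is automatic if $X$ is the support of $\mu$. The closure $H^2(\mu)$ of the polynomials in $L^2(\mu)$ is the orthogonal sum of the spaces $\PP_m(X)$. Let $K_m$ be the reproducing kernel of $\PP_m(X)$ in $L^2(\mu)$, and set
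\[
\kappa(\mu)=\sup_{m\ge0}\ \max_{z\in X}\frac{K_m(z,z)}{n_m}.
\]
This quantity takes the place of $\sup_m a_m/D_{m,d}$. We prove that it alone decides the problem, with no smoothness, convexity or doubling assumption.

\begin{theorem}\label{thm:main}
Let $\mu$ be a circular measure on a compact circled set $X\subset\C^d$. The following conditions are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\kappa(\mu)<\infty$;
\item[\textup{(ii)}] $H^2(\mu)$ has an orthonormal basis $\{q_j\}$ of homogeneous polynomials with $\sup_j\|q_j\|_\infty<\infty$.
\end{enumerate}
Every such basis satisfies $\sup_j\|q_j\|_\infty\ge\kappa(\mu)^{\frac12}$. Under \textup{(i)} there is one with
\begin{equation}\label{eq:main}
\sup_j\|q_j\|_\infty\le C\sqrt{d\log(2d)}\;\kappa(\mu)^{\frac12},
\end{equation}
where $C$ is an absolute constant. More generally, let $H$ be any Hilbert space which is the orthogonal sum of the spaces $\PP_m(X)$ and satisfies $\|p\|_H\ge\|p\|_{L^2(\mu)}$ on each of them. Then $H$ has an orthonormal basis of homogeneous polynomials satisfying \eqref{eq:main}.
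\end{theorem}

On the ball, this improves \eqref{eq:WZZ} and settles the weighted problem.

\begin{cor}\label{cor:ball}
Let $X=\overline{\B_d}$.
\begin{enumerate}
\item[\textup{(a)}] The factor $\exp(\frac12d\log d+O(d))$ in \eqref{eq:WZZ} can be replaced by $C\sqrt{d\log(2d)}$. In particular, Rudin's problem has a solution bounded by $C\sqrt{d\log(2d)}$.
\item[\textup{(b)}] A circular measure $\mu$ on $X$ satisfies \textup{(ii)} if and only if $\mu\ge a\sigma_d$ for some $a>0$. The largest such $a$ is $1/\kappa(\mu)$.
\end{enumerate}
\end{cor}

Our second theorem shows that \eqref{eq:main} has the correct order in $d$, logarithm included. The examples are small perturbations of $\sigma_d$.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c_0>0$ with the following property. For every $d\ge2$ and $0<\varepsilon\le1$ there is a smooth circularly invariant weight $w$ on $\partial\B_d$ with
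\[
w\ge1,\qquad \int w\,d\sigma_d\le1+\varepsilon,
\]
and hence $\kappa(w\sigma_d)\le1$, such that every orthonormal basis $\{q_j\}$ of $H^2(w\sigma_d)$ consisting of homogeneous polynomials satisfies
\[
\sup_j\|q_j\|_\infty\ge c_0\,\varepsilon\sqrt{d\log d}.
\]
\end{theorem}

Theorem~\ref{thm:sharp} does not determine the order for the single weight $w=1$. There the linear forms give the lower bound $\sqrt d$, so the bound for Rudin's problem in Corollary~\ref{cor:ball} is within a factor $C\sqrt{\log(2d)}$ of the best possible. We have not been able to close this gap. Also, our bases are obtained probabilistically, whereas those of \cite{GFR,WZZ} are explicit.

Now let $X$ be the closed unit ball of an arbitrary complex norm $\|\cdot\|_X$ on $\C^d$. Its natural boundary measure is the probability measure $\mu_X$ proportional to the Monge--Amp\`ere measure $(dd^c\log^+\|z\|_X)^d$; see \cite{BT,Demailly}. For the Euclidean ball this is $\sigma_d$, and for the polydisc it is Haar measure on the torus.

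\begin{cor}\label{cor:norm}
For every complex norm on $\C^d$, the Hardy space $H^2(\mu_X)$ has an orthonormal basis of homogeneous polynomials bounded by $C\,2^{\frac d2}\sqrt{d\log(2d)}$. For the $\ell_1$ norm no bound smaller than $2^{\frac{d-1}2}$ is possible.
\end{cor}

The proof of Theorem~\ref{thm:main} uses only one property of polynomials, namely a Nikolskii inequality for products of $r$ factors whose constant grows like $r^d$. We multiply a Gaussian density by $e^{-V}$, where $V$ is a sum of integrals of higher and higher powers. Each power controls the moment of twice its order, in the manner of Moser's iteration. The resulting random polynomials are bounded with high probability, yet their covariance is almost that of the Gaussian. We use them as the steps of a random walk on matrices, which we steer to a unitary matrix. The columns of this matrix give the basis.

Constrained Gaussian walks come from discrepancy theory \cite{Bansal,LM}. So does the use of densities with small Fisher information \cite{SV,AS}; in particular, Akbas and Sra \cite{AS} bound the Fisher information of a Gaussian tilted by a barrier through the Hessian of the barrier, as in Lemma~\ref{lem:cov} below.

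For Theorem~\ref{thm:sharp} we show that, in a suitable degree $N$, the unit vectors with supremum norm much smaller than $\sqrt{d\log d}$ form a set of small Gaussian width. A version of the small-ball method \cite{Mendelson} then gives a few points at which none of them is small on average, and the weight is concentrated near the circles through these points. The quantity $\sqrt{d\log N}$ is familiar from upper bounds for a random polynomial of degree $N$; see \cite{DM} and the references there. Here the lower bound has to hold for every choice of basis.

Section~\ref{sec:prelim} contains the probabilistic lemmas and the matrix walk. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c$, with or without subscripts, denote positive absolute constants. Those without subscripts may change from line to line. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm, and $\preceq$ is the order of quadratic forms.

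Let $W$ be a finite-dimensional real Euclidean space and let $U$ be an even convex polynomial on $W$. We write $\gamma_U$ for the probability measure with density proportional to $\exp(-\frac12|x|^2-U(x))$. By the Bakry--\'Emery criterion and Herbst's argument \cite[Section~5.1]{Ledoux}, every $a$-Lipschitz function $F:W\to\R$ satisfies, under $\gamma_U$,
\begin{equation}\label{eq:herbst}
\E e^{\lambda(F-\E F)}\le e^{a^2\lambda^2/2},\qquad\lambda\in\R.
\end{equation}
Since $\gamma_U$ is symmetric, it follows that there is $C_0\ge1$ such that every real-linear map $\varphi:W\to\C$ with $|\varphi(x)|\le a|x|$ satisfies
\begin{equation}\label{eq:moment}
\big(\E|\varphi|^{2r}\big)^{\frac1{2r}}\le C_0\,a\sqrt r,\qquad r\in\N.
\end{equation}
The lower bound in the first lemma is the Cram\'er--Rao inequality.

\begin{lemma}\label{lem:cov}
Let $\xi$ have law $\gamma_U$, and suppose that $\E\,\partial_h^2U(\xi)\le\eta$ for all unit vectors $h\in W$. Then $(1+\eta)^{-1}\le\E\langle\xi,h\rangle^2\le1$ for all such $h$.
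\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:herbst} as $\lambda\to0$. Put $\Phi(x)=\frac12|x|^2+U(x)$. Integration by parts gives
\[
\E\big[\langle\xi,h\rangle\,\partial_h\Phi(\xi)\big]=1,\qquad
\E\big(\partial_h\Phi(\xi)\big)^2=\E\,\partial_h^2\Phi(\xi)\le1+\eta .
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:square}
Let $n\in\N$, and let $F:W\to\R$ be $8n^{-\frac12}$-Lipschitz with $\E F^2\le2$ under $\gamma_U$. Then
\[
\E e^{\lambda(F^2-\E F^2)}\le e^{C\lambda^2/n},\qquad|\lambda|\le cn.
\]
\end{lemma}

\begin{proof}
With $\zeta=F-\E F$ we have $F^2-\E F^2=2(\E F)\zeta+(\zeta^2-\E\zeta^2)$. By \eqref{eq:herbst},
\[
\E e^{4\lambda(\E F)\zeta}\le e^{C\lambda^2/n},\qquad
\E|\zeta^2-\E\zeta^2|^q\le(C/n)^q\,q!,\quad q\in\N .
\]
Expanding the exponential, we deduce from the second estimate that $\E e^{2\lambda(\zeta^2-\E\zeta^2)}\le e^{C\lambda^2/n^2}$ for $|\lambda|\le cn$. The Cauchy--Schwarz inequality finishes the proof.
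\end{proof}

For the rest of this section, $X$ is a compact metric space, $\nu$ is a finite positive Borel measure on $X$, and $E\subset C(X)$ is a complex subspace of dimension $n\ge1$. We assume that, for some $d\in\N$,
\begin{equation}\label{eq:nik}
\|f_1\cdots f_r\|_\infty^2\le r^d\int|f_1\cdots f_r|^2\,d\nu
\qquad\text{for all } r\in\N,\ f_1,\dots,f_r\in E.
\end{equation}
Let $K_E$ be the reproducing kernel of $E$ in $L^2(\nu)$, and put $\Lambda(z)=K_E(z,z)$. The case $r=1$ of \eqref{eq:nik} says that $\Lambda\le1$.

\begin{lemma}\label{lem:local}
If $\Lambda(z)>0$, there is a probability measure $\omega_z\le\nu$ such that
\[
|f(z)|^{2r}\le\frac{(r+1)^d}{\Lambda(z)}\int|f|^{2r}\,d\omega_z,\qquad f\in E,\ r\in\N .
\]
\end{lemma}

\begin{proof}
Let $d\omega_z(y)=\Lambda(z)^{-1}|K_E(y,z)|^2\,d\nu(y)$. Its mass is $1$ by the reproducing property, and its density is at most $\Lambda(y)\le1$. Apply \eqref{eq:nik} to the product $f^rK_E(\cdot,z)$ of $r+1$ factors, and evaluate at $z$.
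\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:gibbs}
Let $T_1,\dots,T_n:W\to E$ be real-linear maps such that
\begin{equation}\label{eq:bessel}
\sum_{j=1}^n\|T_jx\|_{L^2(\nu)}^2\le|x|^2,\qquad x\in W,
\end{equation}
and let $\varepsilon>0$. There is an even convex polynomial $V$ on $W$, depending continuously on $T_1,\dots,T_n$, such that a random vector $\xi$ with law $\gamma_V$ satisfies
\[
\tfrac{15}{16}|h|^2\le\E\langle\xi,h\rangle^2\le|h|^2\quad(h\in W),
\qquad
\Prob\Big(\max_j\|T_j\xi\|_\infty>C_1\sqrt{d\log(2d)}\Big)\le\varepsilon .
\]
The constant $C_1$ does not depend on $\varepsilon$.
\end{proposition}

\begin{proof}
Set $r_0=\lceil100\,d\log(2d)\rceil$, $r_s=2^sr_0$ and $b_0=C_0\sqrt{r_0}$. Define recursively
\[
L_s=r_s^{2/r_s}\,b_s,\qquad b_{s+1}=\big(5r_s(r_s+1)^d\big)^{\frac1{2r_s}}L_s .
\]
The sequence $(b_s)$ increases, and
\[
\sum_{s\ge0}\log\frac{b_{s+1}}{b_s}\le Cd\sum_{s\ge0}\frac{\log r_s}{r_s}\le Cd\,\frac{\log r_0}{r_0}\le C.
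\]
Hence we can fix $C_1$ so that $2b_s\le C_1\sqrt{d\log(2d)}$ for all $s$. Let $V_0=0$ and
\[
V_s(x)=\sum_{i=0}^{s-1}\sum_{j=1}^n\int\Big|\frac{T_jx}{L_i}\Big|^{2r_i}d\nu .
\]
Each summand is an even convex polynomial in $x$.

We claim that, for every $s\ge0$ and \emph{every} even convex polynomial $U$, a random vector $\xi$ with law $\gamma_{V_s+U}$ satisfies
\begin{equation}\label{eq:claim}
\E|(T_j\xi)(z)|^{2r_s}\le b_s^{2r_s},\qquad z\in X,\ 1\le j\le n.
\end{equation}
By \eqref{eq:bessel}, we have $|(T_jx)(z)|\le\Lambda(z)^{\frac12}|x|$. The case $s=0$ therefore follows from \eqref{eq:moment}. Assume the claim for $s$, let $\xi$ have law $\gamma_{V_{s+1}+U}$, and fix $j$ and $z$.

\medskip
\noindent\textbf{Case 1:} $\Lambda(z)\le1/r_{s+1}$. By \eqref{eq:moment}, the $L^{2r_{s+1}}$ norm of $(T_j\xi)(z)$ is at most $C_0\le b_{s+1}$.

\medskip
\noindent\textbf{Case 2:} $\Lambda(z)>1/r_{s+1}$. Put
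\[
Z(x)=\int\Big|\frac{T_jx}{L_s}\Big|^{2r_s}d\omega_z .
\]
Since $\nu-\omega_z$ is a positive measure, $V_{s+1}+U-Z=V_s+U'$ for an even convex polynomial $U'$. Let $\E'$ denote expectation under $\gamma_{V_s+U'}$. Since $\omega_z$ is a probability measure, the induction hypothesis gives $\E'Z\le(b_s/L_s)^{2r_s}\le1$. By Jensen's inequality,
\[
\E e^{Z}=\frac1{\E'e^{-Z}}\le e^{\E'Z}\le e .
\]
Thus $\E Z^2\le2e$. Lemma~\ref{lem:local} gives $|(T_jx)(z)|^{2r_s}\le2r_s(r_s+1)^dL_s^{2r_s}Z(x)$. Squaring and using $2\sqrt{2e}<5$, we obtain
\[
\E|(T_j\xi)(z)|^{2r_{s+1}}\le\big(5r_s(r_s+1)^dL_s^{2r_s}\big)^2=b_{s+1}^{2r_{s+1}} .
\]
This proves \eqref{eq:claim}.

\medskip
Now let $\xi$ have law $\gamma_{V_s}$. By \eqref{eq:nik}, \eqref{eq:claim} and Markov's inequality,
\[
\Prob\Big(\max_j\|T_j\xi\|_\infty>2b_s\Big)
\le(2b_s)^{-2r_s}r_s^d\sum_{j=1}^n\E\int|T_j\xi|^{2r_s}d\nu
\le n\,\nu(X)\,r_s^d\,4^{-r_s}.
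\]
Choose $s$, independently of the maps $T_j$, so that the right side is at most $\varepsilon$, and take $V=V_s$.

It remains to estimate the covariance. For $i<s$ the polynomial $V_s-V_i$ is even and convex, so \eqref{eq:claim} holds for $\xi$ with $i$ in place of $s$. The second derivative of $\zeta\mapsto|\zeta|^{2r}$ on $\C$ in a direction $v$ is at most $4r^2|\zeta|^{2r-2}|v|^2$. Hence, for a unit vector $h\in W$, H\"older's inequality and \eqref{eq:bessel} give
\[
\E\,\partial_h^2V(\xi)
\le\sum_{i<s}\frac{4r_i^2}{L_i^2}\Big(\frac{b_i}{L_i}\Big)^{2r_i-2}\sum_{j=1}^n\|T_jh\|_{L^2(\nu)}^2
\le\frac4{b_0^2}\sum_{i\ge0}\frac1{r_i}\le\frac1{15}.
\]
Here we used $(b_i/L_i)^{2r_i-2}=r_i^{-4+4/r_i}\le r_i^{-3}$. Lemma~\ref{lem:cov} completes the proof.
\end{proof}

Let $\|\cdot\|_E$ be any Hilbert norm on $E$ with $\|f\|_E\ge\|f\|_{L^2(\nu)}$, and fix a basis $e_1,\dots,e_n$ which is orthonormal for it. For a complex $n\times n$ matrix $A$, put
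\[
f_j^A=\sum_{i=1}^nA_{ij}e_i,\qquad\|A\|_{\col}=\max_j\|f_j^A\|_\infty .
\]
Then $\|\cdot\|_{\col}$ is a norm, and
\begin{equation}\label{eq:HS}
\sum_{j=1}^n\|f_j^A\|_{L^2(\nu)}^2\le\|A\|_{\HS}^2 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $0<\delta\le t$ and $\|A^*A-tI\|\le\frac\delta2$. Then there is a matrix $A'$ such that
\[
\|A'^*A'-(t+\delta)I\|\le\frac\delta4,\qquad
\|A'-A\|_{\col}\le C\sqrt{\frac{\delta\,d\log(2d)}n}.
\]
\end{lemma}

\begin{proof}
Replacing $A$ by $t^{-\frac12}A$ and $\delta$ by $\delta/t$, we may assume that $t=1$. Define $Q$ by
\[
A^*A+\delta Q=(1+\delta)I,
\]
so that $\frac12I\preceq Q\preceq\frac32I$. We shall reach $A'$ in $\ell$ random steps, where $\ell$ is an absolute constant chosen below.

Call a matrix $M$ \emph{good} if $\frac14I\preceq M^*M\preceq3I$. In particular, $A$ is good. Let $W$ be the real space of Hermitian $n\times n$ matrices with the Hilbert--Schmidt norm. For a good $M$ and $G\in W$, set
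\[
R_M=(M^*)^{-1}Q^{\frac12},\qquad Y_M(G)=\frac{i\,R_MGQ^{\frac12}}{\|R_M\|_{\HS}} .
\]
The matrix $M^*Y_M(G)$ is skew-Hermitian. Therefore, for $Y=Y_M(G)$ and $a\in\R$,
\begin{equation}\label{eq:pyth}
(M+aY)^*(M+aY)=M^*M+a^2Y^*Y .
\end{equation}
The squared singular values of $R_M$ lie in $[\frac16,6]$, whence
\begin{equation}\label{eq:lip}
\|Y_M(G)\|_{\HS}\le8n^{-\frac12}\|G\|_{\HS}.
\end{equation}
If $G$ is a standard Gaussian vector in $W$, then $\E\,GSG=(\operatorname{tr}S)I$ for every matrix $S$, and so $\E\,Y_M(G)^*Y_M(G)=Q$.

By \eqref{eq:HS} and \eqref{eq:lip}, the maps $T_jG=\frac{\sqrt n}8f_j^{Y_M(G)}$ satisfy \eqref{eq:bessel}. Let $\xi$ be given by Proposition~\ref{prop:gibbs} with $\varepsilon=\frac1{4\ell}$, and let $\mathcal L_M$ be the law of $Y=Y_M(\xi)$. Then
\begin{equation}\label{eq:Y1}
\Prob\Big(\|Y\|_{\col}>8C_1\sqrt{d\log(2d)/n}\Big)\le\frac1{4\ell}.
\end{equation}
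For a unit vector $u\in\C^n$, the function $G\mapsto|Y_M(G)u|^2$ is a nonnegative quadratic form on $W$ with Gaussian mean $\langle Qu,u\rangle$. The covariance bounds for $\xi$ thus give $\frac{15}{16}Q\preceq\E\,Y^*Y\preceq Q$, and hence
\begin{equation}\label{eq:Y2}
\|\E\,Y^*Y-Q\|\le\tfrac3{32}.
\end{equation}
Finally, by \eqref{eq:lip} and Lemma~\ref{lem:square},
\begin{equation}\label{eq:Y3}
\E\exp\big(\lambda(|Yu|^2-\E|Yu|^2)\big)\le e^{C\lambda^2/n},\qquad|\lambda|\le cn .
\end{equation}

Put $A_0=A$. Given $Y_1,\dots,Y_{k-1}$, draw $Y_k$ from $\mathcal L_{A_{k-1}}$ if $A_{k-1}$ is good, and from $\mathcal L_A$ otherwise. Set
\[
A_k=A_{k-1}+\sqrt{\delta/\ell}\;Y_k,\qquad
S_k=\sum_{j=1}^k\Big(Y_j^*Y_j-\E\big[Y_j^*Y_j\,\big|\,Y_1,\dots,Y_{j-1}\big]\Big).
\]
We apply \eqref{eq:Y3} conditionally $k$ times, with $|\lambda|$ a small multiple of $n$. This gives
\[
\Prob\big(|\langle S_ku,u\rangle|>\ell/16\big)\le2e^{-c\ell n},\qquad k\le\ell,\ |u|=1.
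\]
The unit sphere of $\C^n$ has a $\frac14$-net with at most $9^{2n}$ points. The norm of a Hermitian matrix $S$ is at most twice the maximum of $|\langle Su,u\rangle|$ over this net. Therefore
\[
\Prob\Big(\max_{k\le\ell}\|S_k\|>\ell/8\Big)\le2\ell\,\big(81e^{-c\ell}\big)^n\le\frac12,
\]
once $\ell$ is a sufficiently large absolute constant. In view of \eqref{eq:Y1}, there is an outcome for which
\[
\|S_k\|\le\ell/8,\qquad\|Y_k\|_{\col}\le8C_1\sqrt{d\log(2d)/n},\qquad1\le k\le\ell .
\]

Fix this outcome. If $A_0,\dots,A_{k-1}$ are good, then \eqref{eq:pyth} and \eqref{eq:Y2} yield
\begin{equation}\label{eq:track}
\Big\|A_k^*A_k-A^*A-\frac k\ell\,\delta Q\Big\|\le\delta\Big(\frac18+\frac3{32}\Big)<\frac\delta4 .
\end{equation}
Since $\frac12I\preceq A^*A+\frac k\ell\delta Q\preceq2I$, the matrix $A_k$ is good as well. By induction \eqref{eq:track} holds for $k=\ell$, and $A'=A_\ell$ has both required properties.
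\end{proof}

\begin{proposition}\label{prop:basis}
Assume \eqref{eq:nik}. For every Hilbert norm $\|\cdot\|_E\ge\|\cdot\|_{L^2(\nu)}$, the space $(E,\|\cdot\|_E)$ has an orthonormal basis $f_1,\dots,f_n$ with
\[
\max_j\|f_j\|_\infty\le C\sqrt{\frac{d\log(2d)}n}.
\]
\end{proposition}

\begin{proof}
For $k\in\Z$, put
\[
t_k=\frac{2^k}{1+2^k},\qquad\delta_k=t_{k+1}-t_k=\frac{2^k}{(1+2^k)(1+2^{k+1})}.
\]
Then $\delta_k\le t_k$, $\delta_k\le2\delta_{k+1}$ and $\delta_k\le2^{-|k|}$. Choose $k_0$ so negative that $A^{(k_0)}=t_{k_0}^{1/2}I$ satisfies $\|A^{(k_0)}\|_{\col}\le n^{-\frac12}$. Lemma~\ref{lem:step} produces matrices $A^{(k)}$, $k\ge k_0$, with
\[
\|(A^{(k)})^*A^{(k)}-t_kI\|\le\frac{\delta_k}2,\qquad
\|A^{(k+1)}-A^{(k)}\|_{\col}\le C\,2^{-\frac{|k|}2}\sqrt{\frac{d\log(2d)}n}.
\]
They converge to a matrix $A$ with $A^*A=I$ and $\|A\|_{\col}\le C\sqrt{d\log(2d)/n}$. Take $f_j=f_j^A$.
\end{proof}

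\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We return to a compact circled set $X\subset\C^d$. If $X$ has interior points, then $n_m=D_{m,d}$. In general we need the following classical bound on Hilbert functions, which goes back to Macaulay. We include a proof.

\begin{lemma}\label{lem:hilbert}
For all $m\ge0$ and $r\in\N$, we have $n_{rm}\le r^{d-1}n_m$.
\end{lemma}

\begin{proof}
Order the monomials lexicographically. Call a monomial \emph{standard} if it is not the leading monomial of a homogeneous polynomial vanishing on $X$. There are $n_m$ standard monomials of degree $m$, and every divisor of a standard monomial is standard.

Choose $z^\alpha$ uniformly among the monomials of degree $m+1$, and divide it by $z_i$ with probability $\alpha_i/(m+1)$. A given monomial $z^\beta$ of degree $m$ is obtained with probability
\[
\frac1{D_{m+1,d}}\sum_{i=1}^d\frac{\beta_i+1}{m+1}=\frac1{D_{m,d}} .
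\]
Hence $n_{m+1}/D_{m+1,d}\le n_m/D_{m,d}$. It follows that
\[
\frac{n_{rm}}{n_m}\le\frac{D_{rm,d}}{D_{m,d}}=\prod_{i=1}^{d-1}\frac{rm+i}{m+i}\le r^{d-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent\textit{$(i)\Rightarrow(ii)$.}
Write $\kappa=\kappa(\mu)$, and let $H$ be as in the last part of the theorem. The choice $H=H^2(\mu)$ is allowed. Fix $m\ge0$ and put
\[
E=\PP_m(X),\qquad\nu=\kappa n_m\,\mu,\qquad\|\cdot\|_E=(\kappa n_m)^{\frac12}\|\cdot\|_H .
\]
A product $F$ of $r$ elements of $E$ belongs to $\PP_{rm}(X)$. By the definition of $\kappa$ and Lemma~\ref{lem:hilbert},
\[
\|F\|_\infty^2\le\kappa n_{rm}\int|F|^2d\mu\le r^d\int|F|^2d\nu .
\]
Thus \eqref{eq:nik} holds, and $\|\cdot\|_E\ge\|\cdot\|_{L^2(\nu)}$. Let $f_1,\dots,f_{n_m}$ be given by Proposition~\ref{prop:basis}. The polynomials $(\kappa n_m)^{\frac12}f_j$ form an orthonormal basis of $\PP_m(X)$ in $H$, and they are bounded by $C\sqrt{d\log(2d)}\,\kappa^{\frac12}$. The union of these bases over all $m$ is the required basis of $H$.

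\medskip
\noindent\textit{$(ii)\Rightarrow(i)$.}
Since different degrees are orthogonal, the members of $\{q_j\}$ of degree $m$ form an orthonormal basis of $\PP_m(X)$. Therefore
\[
K_m(z,z)=\sum_{\deg q_j=m}|q_j(z)|^2\le n_m\sup_j\|q_j\|_\infty^2,\qquad z\in X .
\]
This gives (i), together with the stated lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
(a) Let $H$ be the space with kernel $\sum_ma_m\langle z,w\rangle^m$, and let $a_*=\sup_ma_m/D_{m,d}<\infty$. Comparing reproducing kernels, we have
\[
\|p\|_H^2=\frac{D_{m,d}}{a_m}\int|p|^2d\sigma_d\ge\frac1{a_*}\int|p|^2d\sigma_d,\qquad p\in\PP_m^{(d)}.
\]
Apply Theorem~\ref{thm:main} to $\mu=\sigma_d/a_*$, for which $\kappa(\mu)=a_*$.

(b) If $\mu\ge a\sigma_d$, then $\|p\|_\infty^2\le a^{-1}D_{m,d}\|p\|_{L^2(\mu)}^2$ on $\PP_m^{(d)}$, so $\kappa(\mu)\le1/a$. Conversely, suppose that $\kappa=\kappa(\mu)<\infty$. Testing with $p(z)=\langle z,\zeta\rangle^m$, we get
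\[
1\le\kappa D_{m,d}\int|\langle z,\zeta\rangle|^{2m}d\mu(z),\qquad\zeta\in\partial\B_d .
\]
Let $\phi\ge0$ be continuous on $\partial\B_d$. Integration against $\phi\,d\sigma_d$ gives $\int\phi\,d\sigma_d\le\kappa\int\phi_m\,d\mu$, where
\[
\phi_m(z)=D_{m,d}\int\phi(\zeta)\,|\langle z,\zeta\rangle|^{2m}d\sigma_d(\zeta).
\]
The measure $D_{m,d}|\langle z,\cdot\rangle|^{2m}\sigma_d$ has mass $|z|^{2m}$. For $|z|=1$ it converges weakly to the uniform probability measure on the circle $\{e^{i\theta}z\}$. By dominated convergence and the invariance of $\mu$, we obtain $\int\phi\,d\sigma_d\le\kappa\int_{\partial\B_d}\phi\,d\mu$. Hence $\mu\ge\sigma_d/\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
We first show that
\begin{equation}\label{eq:L1}
\|p\|_\infty\le D_{m,d}\int|p|\,d\mu_X,\qquad p\in\PP_m^{(d)} .
\end{equation}
Suppose that the norm is smooth away from the origin, and put $\rho(z)=\log\|z\|_X^2$. By homogeneity $(dd^c\rho)^d=0$ away from the origin. Consequently $\mu_X$ is the measure on $\partial X$ given by the Leray form $(2\pi i)^{-d}\,\partial\rho\wedge(\bar\partial\partial\rho)^{d-1}$; see \cite{Demailly}. For $z\in\partial X$, let $\ell_z(w)=\sum_j\frac{\partial\rho}{\partial z_j}(z)w_j$. Then $\ell_z(z)=1$ by homogeneity, and $|\ell_z(w)|\le\|w\|_X$ because $X$ is convex and circled. The Cauchy--Leray formula for convex domains \cite[Chapter~IV, \S3]{Range} reads
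\[
p(w)=\int\frac{p(z)}{(1-\ell_z(w))^d}\,d\mu_X(z),\qquad\|w\|_X<1 .
\]
Comparing the terms of degree $m$ in $w$, we find $p(w)=D_{m,d}\int p(z)\ell_z(w)^m\,d\mu_X(z)$. This proves \eqref{eq:L1} for smooth norms.

An arbitrary norm is a locally uniform limit of smooth norms. The corresponding Monge--Amp\`ere measures have supports in a fixed compact set and converge weakly \cite{BT}. Hence \eqref{eq:L1} holds for every norm.

Applying \eqref{eq:L1} to $p^2$, we get $\|p\|_\infty^2\le D_{2m,d}\|p\|_{L^2(\mu_X)}^2$. Thus $\mu_X$ is a circular measure on $X$, and
\[
\kappa(\mu_X)\le\sup_{m\ge0}\frac{D_{2m,d}}{D_{m,d}}=2^{d-1}.
\]
The first assertion now follows from Theorem~\ref{thm:main}.

For the $\ell_1$ norm, $\mu_X$ does not charge the coordinate hyperplanes, since they are pluripolar \cite{BT}. At the other points of $\partial X$, write $z_j=t_je^{i\theta_j}$ with $t_j>0$. There $\partial\rho$ restricts to $i\sum_jt_j\,d\theta_j$, so the Leray form makes $(t_1,\dots,t_d)$ uniformly distributed on the simplex $\sum_jt_j=1$. Hence $\int|z_1|^{2m}d\mu_X=1/D_{2m,d}$, and so $\kappa(\mu_X)=2^{d-1}$. The lower bound in Theorem~\ref{thm:main} gives the second assertion.
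\end{proof}

\begin{remark}
Suppose that a compact group of linear maps acts transitively on $X$, and that $\mu$ is an invariant circular probability measure. Then $K_m(z,z)$ is constant with integral $n_m$, so $\kappa(\mu)=1$. Taking for $X$ the Shilov boundary, we see that the Hardy space of every circled bounded symmetric domain in $\C^d$ has an orthonormal basis of homogeneous polynomials bounded by $C\sqrt{d\log(2d)}$.
\end{remark}

\begin{remark}
For Hilbert norms unrelated to a measure, the kernel condition is not sufficient, even on $\B_d$ with $d\ge2$. By Dvoretzky's theorem, there are subspaces $E_m\subset\PP_m^{(d)}$ of dimension $k_m\to\infty$ and Hilbert norms on them with
\[
\tfrac12D_{m,d}^{1/2}\|p\|_H\le\|p\|_\infty\le D_{m,d}^{1/2}\|p\|_H,\qquad p\in E_m .
\]
Extend the norm to $\PP_m^{(d)}$ so that $\|p\|_\infty\le\|p\|_H$ on the orthogonal complement of $E_m$. The reproducing kernel in degree $m$ is then at most $D_{m,d}+1$ on the diagonal. However, every orthonormal basis of $\PP_m^{(d)}$ has a member whose component in $E_m$ has norm at least $(k_m/D_{m,d})^{1/2}$. Its supremum norm is at least $\frac12\sqrt{k_m}-1$.
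\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

In this section $\|\cdot\|_q$ is the norm of $L^q(\sigma_d)$, and inner products of functions are taken in $L^2(\sigma_d)$. In the two lemmas below, $d$ exceeds a sufficiently large absolute constant. Set
\[
N=\lfloor d^{\frac14}\rfloor,\qquad D=D_{N,d},\qquad r=\Big\lfloor\frac{d\log d}{20}\Big\rfloor .
\]
For $\beta\ge1$, let
\[
\mathcal F_\beta=\Big\{p\in\PP_N^{(d)}:\ \tfrac12\le\|p\|_2\le1,\ \|p\|_\infty\le\beta\Big\}.
\]

\begin{lemma}\label{lem:entropy}
For every $\theta>0$, the set $\mathcal F_\beta$ contains a $\theta$-net for the norm $\|\cdot\|_2$ with at most $\exp\big(C\beta^2D/(\theta^2d\log d)\big)$ elements.
\end{lemma}

\begin{proof}
We may assume that $\mathcal F_\beta$ is nonempty. Let $g=\sum_{j=1}^Dg_j\phi_j$, where $(\phi_j)$ is an orthonormal basis of $\PP_N^{(d)}$ and the $g_j$ are independent standard complex Gaussian variables with $\E|g_j|^2=1$. Put
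\[
G=D^{-\frac12}g,\qquad\Psi=\frac{G\,|G|^{2r}}{(r+1)!}.
\]
For $z,y\in\partial\B_d$, write $\varrho=\E\,G(z)\overline{G(y)}=\langle z,y\rangle^N$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:PsiL1}
\E\|\Psi\|_1=\frac{\E|G(z)|^{2r+1}}{(r+1)!}\le\frac{\sqrt{r!\,(r+1)!}}{(r+1)!}\le r^{-\frac12}.
\end{equation}

Let $\Pi$ be the orthogonal projection of $L^2(\sigma_d)$ onto $\PP_N^{(d)}$. We show that $\Pi\Psi$ is nevertheless close to $G$. By Wick's formula, $\E\,\Psi(z)\overline{G(y)}=\E\,G(z)\overline{\Psi(y)}=\varrho$. In the Wick expansion of
\[
\E\,G(z)^{r+1}\,\overline{G(z)}^{\,r}\,G(y)^r\,\overline{G(y)}^{\,r+1},
\]
a pairing that joins $k+1$ factors $G(z)$ to factors $\overline{G(y)}$ also joins $k$ factors $G(y)$ to factors $\overline{G(z)}$. The number of these pairings is
\[
\binom{r+1}{k+1}^2(k+1)!\,\binom rk^2k!\,\big((r-k)!\big)^2=\frac{\big((r+1)!\big)^2}{k+1}\binom rk^2 .
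\]
Consequently,
\[
\E\,(\Psi-G)(z)\,\overline{(\Psi-G)(y)}=\sum_{k=1}^r\binom rk^2\frac{\varrho\,|\varrho|^{2k}}{k+1}.
\]
We have $\|\Pi h\|_2^2=D\iint\overline\varrho\,h(z)\overline{h(y)}\,d\sigma_d(z)d\sigma_d(y)$ and $\int|\langle z,y\rangle|^{2m}d\sigma_d(z)=1/D_{m,d}$. Hence
\begin{equation}\label{eq:error}
\E\|\Pi\Psi-G\|_2^2=\sum_{k=1}^r\frac1{k+1}\binom rk^2\frac{D_{N,d}}{D_{(k+1)N,d}} .
\end{equation}
Moreover,
\[
\frac{D_{(k+1)N,d}}{D_{N,d}}=\prod_{i=1}^{d-1}\Big(1+\frac{kN}{N+i}\Big)\ge\Big(1+\frac{kN}{2d}\Big)^{d-1}.
\]

\medskip
\noindent\textbf{Case 1:} $k\le d/\sqrt N$. By concavity of the logarithm, the last expression is at least
\[
\Big(1+\frac{\sqrt N}2\Big)^{(d-1)k\sqrt N/d}\ge e^{k\sqrt N}.
\]
These values of $k$ contribute at most $\sum_{k\ge1}(r^2e^{-\sqrt N})^k\le\frac1{2r}$ to \eqref{eq:error}.

\medskip
\noindent\textbf{Case 2:} $k>d/\sqrt N$. The same expression is at least $(\sqrt N/2)^{d-1}\ge d^{d/10}$, while $\sum_k\binom rk^2\le4^r\le d^{d/14}$. These values of $k$ also contribute at most $\frac1{2r}$.

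\medskip
Thus $\E\|\Pi\Psi-G\|_2\le r^{-\frac12}$. For $p\in\mathcal F_\beta$,
\[
|\langle p,G\rangle|\le|\langle p,\Psi\rangle|+|\langle p,\Pi\Psi-G\rangle|\le\beta\|\Psi\|_1+\|\Pi\Psi-G\|_2 .
\]
Together with \eqref{eq:PsiL1}, this gives $\E\sup_{p\in\mathcal F_\beta}|\langle p,g\rangle|\le2\beta\sqrt{D/r}$. Sudakov's inequality \cite[Theorem~3.18]{LT} states that every nonempty $\theta$-separated set $\mathcal N$ satisfies $\theta\sqrt{\log|\mathcal N|}\le C\,\E\sup_{p\in\mathcal N}|\langle p,g\rangle|$. A maximal $\theta$-separated subset of $\mathcal F_\beta$ is therefore the required net.
\end{proof}

\begin{lemma}\label{lem:L1}
If $\beta\le\sqrt{d\log d}$, then $\|p\|_1\ge2^{-5}$ for all $p\in\mathcal F_\beta$.
\end{lemma}

\begin{proof}
Write $\nabla q=(\partial q/\partial z_1,\dots,\partial q/\partial z_d)$. The monomials are orthogonal, with $\|z^\alpha\|_2^2=(d-1)!\,\alpha!/(|\alpha|+d-1)!$. Hence
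\begin{equation}\label{eq:grad}
\|\nabla q\|_2^2=m(m+d-1)\|q\|_2^2,\qquad q\in\PP_m^{(d)} .
\end{equation}
Taking $q=p^2$, we obtain
\begin{equation}\label{eq:four}
2N(2N+d-1)\|p\|_4^4=4\int|p|^2|\nabla p|^2d\sigma_d\le4\|p\|_4^2\,\|\nabla p\|_4^2 .
\end{equation}
On the ball of radius $1+\frac2N$ we have $|p|\le e^2\beta$. By Cauchy's estimates, $\nabla p$ is $e^2N^2\beta$-Lipschitz on $\overline{\B_d}$. By concentration on the sphere \cite[Chapter~2]{Ledoux}, an $a$-Lipschitz function differs from its mean by at most $Ca\,d^{-\frac12}$ in $L^4(\sigma_d)$. Hence
\[
\|\nabla p\|_4\le\|\nabla p\|_2+CN^2\beta\,d^{-\frac12}.
\]
We insert this into \eqref{eq:four} and use \eqref{eq:grad} for $q=p$. This gives
\[
\|p\|_4\le\sqrt2+\frac{CN^{\frac32}\beta}d\le\sqrt2+Cd^{-\frac18}\sqrt{\log d}\le2 .
\]
By H\"older's inequality, $\|p\|_1\ge\|p\|_2^3/\|p\|_4^2\ge2^{-5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
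Let $\beta=c_0\varepsilon\sqrt{d\log d}$, where $c_0\le1$ is small. If $\beta\le1$, the weight $w=1$ will do. We may therefore assume that $\beta>1$. Then $\varepsilon>(d\log d)^{-\frac12}$, and $d$ is as large as we please when $c_0$ is small enough. Put
\[
M=\lfloor2^{-15}\varepsilon D\rfloor .
\]
Since $D\ge d^2/2$, we have $M\ge2^{-16}\varepsilon D\ge2^{14}$.

We claim that there are points $z^{(1)},\dots,z^{(M)}\in\partial\B_d$ such that
\begin{equation}\label{eq:sample}
S(p):=\frac1M\sum_{i=1}^M|p(z^{(i)})|\ge2^{-7},\qquad p\in\mathcal F_\beta .
\end{equation}
Choose the points independently with law $\sigma_d$, and let $\epsilon_1,\dots,\epsilon_M$ be independent random signs. Below, $h$ runs over the $\|\cdot\|_2$-unit ball of $\PP_N^{(d)}$. We apply symmetrization and the contraction principle \cite[Lemma~6.3 and Theorem~4.12]{LT} to the real and imaginary parts of $h$. This gives
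\[
\E\sup_hS(h)\le2+\frac CM\,\E\sup_h\Big|\sum_{i=1}^M\epsilon_ih(z^{(i)})\Big|\le C_2\sqrt{D/M},
\]
because each point evaluation has norm $\sqrt D$. Thus, with probability at least $\frac12$,
\begin{equation}\label{eq:upper}
S(q)\le2C_2\sqrt{D/M}\,\|q\|_2,\qquad q\in\PP_N^{(d)} .
\end{equation}

Let $\theta=2^{-8}C_2^{-1}\sqrt{M/D}$, and let $\mathcal N\subset\mathcal F_\beta$ be the net of Lemma~\ref{lem:entropy}. If $c_0$ is small enough, then
\[
|\mathcal N|\le\exp\big(Cc_0^2\varepsilon^2D^2/M\big)\le\exp(2^{-14}M).
\]
For $p\in\mathcal N$ and $\lambda>0$, Lemma~\ref{lem:L1} and the inequality $e^{-x}\le1-x+\frac{x^2}2$, $x\ge0$, give
\[
\int e^{-\lambda|p|}d\sigma_d\le\exp\Big(-2^{-5}\lambda+\frac{\lambda^2}2\Big).
\]
With $\lambda=2^{-6}$, Markov's inequality yields $\Prob(S(p)\le2^{-6})\le\exp(-2^{-13}M)$. So $S(p)>2^{-6}$ for all $p\in\mathcal N$, except with probability at most $\exp(-2^{-14}M)<\frac12$. Choose points for which both this and \eqref{eq:upper} hold. For $p\in\mathcal F_\beta$, take $p'\in\mathcal N$ with $\|p-p'\|_2\le\theta$. Then $S(p)\ge S(p')-S(p-p')\ge2^{-7}$, which proves \eqref{eq:sample}.

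Let $\tau$ be the average of the uniform probability measures on the circles $\{e^{it}z^{(i)}:t\in\R\}$, $1\le i\le M$. Let $p_1,\dots,p_D$ be any orthonormal basis of $\PP_N^{(d)}$ in $L^2(\sigma_d+\varepsilon\tau)$. The Hermitian form
\[
\varepsilon\int|p|^2d\tau=\frac\varepsilon M\sum_{i=1}^M|p(z^{(i)})|^2
\]
has rank at most $M$, and its matrix in this basis has eigenvalues in $[0,1]$. Its trace is therefore at most $M$. Hence, for some $j$,
\[
\int|p_j|^2d\tau\le\frac M{\varepsilon D}\le2^{-15}.
\]
It follows that $\frac12\le\|p_j\|_2\le1$ and $S(p_j)<2^{-7}$. By \eqref{eq:sample} we have $p_j\notin\mathcal F_\beta$, which means that $\|p_j\|_\infty>\beta$.

It remains to smooth the measure. The weights
\[
w_k(z)=1+\frac{\varepsilon D_{k,d}}M\sum_{i=1}^M|\langle z,z^{(i)}\rangle|^{2k},\qquad k\in\N,
\]
are smooth and circularly invariant. They satisfy $w_k\ge1$ and $\int w_k\,d\sigma_d=1+\varepsilon$, and $w_k\sigma_d\to\sigma_d+\varepsilon\tau$ weakly. Suppose that, for every $k$, the space $\PP_N^{(d)}$ had an orthonormal basis in $L^2(w_k\sigma_d)$ bounded by $\beta$. By compactness, a subsequence of these bases would converge uniformly to an orthonormal basis in $L^2(\sigma_d+\varepsilon\tau)$ bounded by $\beta$. We have just shown that this is impossible. So for some $k$ there is no such basis, and we take $w=w_k$. Every orthonormal basis of $H^2(w\sigma_d)$ consisting of homogeneous polynomials contains an orthonormal basis of $\PP_N^{(d)}$, and the theorem follows.
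\end{proof}

\end{document}
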